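\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ISOM}{\mathbf{Isom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{\blacklozenge}
\newcommand{\wb}{\lozenge}
\newcommand{\red}{\mathrm{red}}
\newcommand{\qcpt}{\mathrm{qcpt}}
\newcommand{\qsep}{\mathrm{qsep}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\Schb}[1]{\mathsf{Sch}_{\bb/#1}}
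\newcommand{\Schc}[1]{\mathsf{Sch}_{\wb/#1}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}

\title[Reduced Schemes over an Arbitrary Base]{Categories of Reduced Schemes\\ over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a scheme, and let $\bb$ be a set of properties chosen from ``reduced'', ``quasi-compact over $S$'', ``quasi-separated over $S$'' and ``separated over $S$''. Yuji proved that a locally Noetherian normal scheme $S$ can be reconstructed from the abstract category $\Schb{S}$ of $S$-schemes with these properties. We remove both hypotheses. If $\bb$ contains ``reduced'', then for arbitrary $S$ and $T$ every equivalence $\Schb{T}\to\Schb{S}$ comes from a unique isomorphism $S_\red\to T_\red$. Otherwise it comes from a unique isomorphism $S\to T$, where for two of the twelve possible sets $\bb$ we assume that $S$ is quasi-separated. We also treat schemes of finite type, and show that in that setting the assumption of quasi-separatedness cannot be dropped.
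\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

All schemes below belong to a fixed Grothendieck universe. Given a scheme $S$ and a set $\bb$ of properties of $S$-schemes, denote by
\[\Schb{S}\]
the category formed by the $S$-schemes having all the properties in $\bb$ and by all $S$-morphisms between them. We abbreviate ``reduced'' to $\red$, and ``quasi-compact'', ``quasi-separated'', ``separated'' (over $S$) to $\qcpt$, $\qsep$, $\sep$. Since $\sep$ implies $\qsep$, we never put both in $\bb$. This leaves twelve sets of these four properties. The terminal object of $\Schb{S}$ is
\[
S_\bb=\begin{cases}S_\red&\text{if }\red\in\bb,\\ S&\text{if }\red\notin\bb,\end{cases}
\]
and $\Schb{S}=\Schb{S_\bb}$. Thus $S_\bb$ is the most that one can hope to recover from the category.

Mochizuki \cite{Mzk04} recovered a locally Noetherian scheme from the category of schemes of finite type over it; see also \cite{AG16} for the base $\mathbb{Q}$. Van Dobben de Bruyn \cite{vDdB19} recovered an arbitrary scheme $S$ from the category of all $S$-schemes. The arguments of \cite{Mzk04,vDdB19} need non-reduced objects. Yuji \cite[Theorem A]{Yuj22a} handled all twelve sets $\bb$ for $S$ locally Noetherian and normal, and the same hypotheses appear in his logarithmic version \cite{Yuj22b}. They come from his characterization of $\PP^1_S$, which is established over discrete valuation rings and then spread over $S$ by normality.

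We prove the following.

\begin{thmA}\label{thmA}
Let $S,T$ be schemes and $\bb,\wb\subset\{\red,\qcpt,\qsep,\sep\}$. In {\rm(1)} and {\rm(3)}, if $\bb$ is $\{\qcpt,\qsep\}$ or $\{\qcpt,\sep\}$, assume that $S$ is quasi-separated.
\begin{enumerate}
\item {\rm(Theorem \ref{thm:scheme})} For every equivalence $F:\Schb{S}\to\Schb{T}$, there is a unique family of isomorphisms of schemes $X\iso F(X)$ that is natural in $X\in\Schb{S}$.
\item {\rm(Corollaries \ref{cor:same} and \ref{cor:red})} If $S$ is nonempty and $\Schb{S}$ is equivalent to $\Schc{T}$, then $\bb=\wb$ and $S_\red\cong T_\red$.
\item {\rm(Theorem \ref{thm:main})} The functor
\[\Isom(S_\bb,T_\bb)\to\ISOM(\Schb{T},\Schb{S}),\qquad f\mapsto f^*\]
is an equivalence of categories.
\end{enumerate}
\end{thmA}

Here $\Isom$ is a set, regarded as a discrete category, and $\ISOM$ is the category of equivalences and natural isomorphisms. Assertion (1) says that the underlying scheme of an object is intrinsic to the abstract category. For ten of the twelve sets, including all six that contain $\red$, the theorem has no hypothesis on the base. In \cite{Yuj22a}, assertions (1) and (3) are proved for locally Noetherian normal bases, and the equality $\bb=\wb$ for quasi-separated bases.

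The method also allows the property ``of finite type over $S$'', written $\ft$.

\begin{thmA}\label{thmB}
Let $\bb\subset\{\red,\qsep,\sep,\ft\}$ contain $\ft$.
\begin{enumerate}
\item {\rm(Theorems \ref{thm:scheme} and \ref{thm:main})} Assertions {\rm(1)} and {\rm(3)} of Theorem \ref{thmA} hold if $S$ is quasi-separated or if $\bb=\{\ft\}$.
\item {\rm(Theorem \ref{thm:example})} If $\bb$ is $\{\ft,\qsep\}$ or $\{\ft,\sep\}$, then there are non-isomorphic schemes $S,T$ such that $\Schb{S}$ and $\Schb{T}$ are equivalent.
\end{enumerate}
\end{thmA}

We do not decide whether the one remaining assumption in Theorem \ref{thmA} can be removed. Theorem \ref{thmB} (2) shows that it cannot be removed from the finite type analogue. We also leave aside reduced schemes of finite type over a base that is not quasi-separated.

The main observation is that \emph{a category of reduced schemes still sees non-reduced closed subschemes}. Indeed, if $X$ is reduced, then gluing two copies of $X$ along any closed subscheme gives a reduced scheme, from which the subscheme can be read off. This gluing is used in \cite{vDdB19,Yuj22a} to show that closed immersions are regular monomorphisms. Here it serves to transport ideals along an equivalence. The proof is arranged as follows.
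\begin{itemize}
\item In Section \ref{sec:top}, we recover underlying topological spaces over any base.
\item In Section \ref{sec:sq}, we recover rings of global functions when $\red\notin\bb$, by a variant of the method of \cite{vDdB19}.
\item In Section \ref{sec:double}, we show that an equivalence between categories of reduced schemes acts on ideals.
\item In Section \ref{sec:line}, we deduce that the image of $\A^1_X$ has an invertible conormal sheaf along its zero section. Scalar multiplication on this sheaf recovers global functions when $\red\in\bb$.
\item In Section \ref{sec:sheaf}, we pass from global to local functions and prove the main theorem. Over a base that is not quasi-separated, this has to be done without using affine open subschemes as objects.
\item In Section \ref{sec:example}, we construct the example of Theorem \ref{thmB} (2).
\end{itemize}

\subsection*{Notations and Conventions}

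From now on, $\bb$ and $\wb$ are subsets of $\{\red,\qcpt,\qsep,\sep,\ft\}$ that contain neither $\{\qsep,\sep\}$ nor $\{\qcpt,\ft\}$. We call $(S,\bb)$ \emph{admissible} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $S$ is quasi-separated, or $\bb$ contains neither $\qcpt$ nor $\ft$;
\item $\red\in\bb$ and $\ft\notin\bb$;
\item $\bb=\{\qcpt\}$ or $\bb=\{\ft\}$.
\end{enumerate}
These are exactly the pairs covered by Theorem \ref{thmA} (1), (3) and Theorem \ref{thmB} (1).

We put $\OO(X)=\Gamma(X,\OO_X)$. For $f:W\to X$ and an ideal $J\subset\OO_X$, the symbol $f^{-1}J$ denotes the ideal $J\OO_W$. For $a,b:X\to Y$, we write $E(a,b)\subset X$ for the equalizer in the category of all schemes; it is a locally closed subscheme. A \emph{pointed object over $X$} is a morphism $p:Y\to X$ in $\Schb{S}$ together with a section $e$. The coordinate of $\A^1$ is $t$.

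The following standard facts will be used freely (cf.\ \cite[Sections 1, 2]{Yuj22a}).
\begin{itemize}
\item Let $X$ be an object and $W\to X$ a separated morphism of finite type, with $W$ reduced if $\red\in\bb$. Then $W$ is an object. If $\ft\notin\bb$, then ``of finite type'' may be weakened to ``quasi-compact''.
\item An open subscheme of an object is an object if it is quasi-compact over $S$, or if $\bb$ contains neither $\qcpt$ nor $\ft$. We then call it an \emph{open subobject}. Under (a), all affine open subschemes of objects are open subobjects.
\item Finite coproducts in $\Schb{S}$ are disjoint unions. Binary products exist, and so do fiber products in which one of the two morphisms is quasi-compact. They are the usual ones, followed by reduction if $\red\in\bb$.
\item Two closed immersions $Z\to X_1$, $Z\to X_2$ have a push-out in the category of schemes. Its space is the topological push-out, and its structure sheaf is $\OO_{X_1}\times_{\OO_Z}\OO_{X_2}$ (\cite{Fer03}, \cite[Tag 0E25]{Stacks}).
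\end{itemize}

For an object $X$, let $\Id(X)$ be the ordered set of quasi-coherent ideals of $\OO_X$, required to be of finite type if $\ft\in\bb$. For $I\in\Id(X)$, put
\[D_I=X\amalg_{V(I)}X=\Spec_X(\OO_X\times_{\OO_X/I}\OO_X).\]
This scheme is reduced if $X$ is, and finite over $X$ if $I$ is of finite type. Hence it is an object. Its two sections $s_1,s_2:X\to D_I$ satisfy $E(s_1,s_2)=V(I)$.

In Sections \ref{sec:top}--\ref{sec:sheaf}, we fix an equivalence
\[F:\Schb{S}\to\Schc{T},\qquad X\mapsto X',\quad f\mapsto f',\]
where either $\bb=\wb$ or neither set contains $\ft$. We assume that $S$ is nonempty, the other case being trivial. Whatever is proved for $F$ also holds for a quasi-inverse. If we introduce an object or morphism of $\Schc{T}$ under a primed name, then the unprimed name denotes a chosen preimage up to isomorphism.

\section{The Underlying Topological Space}\label{sec:top}

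In this section, we construct natural homeomorphisms $|X|\to|X'|$. No admissibility is assumed.

For an object $X$, let $\Pt(X)\subset|X|$ be the subspace of points $x$ such that $\Spec k(x)$ is an object. If $\ft\notin\bb$, this is all of $|X|$. If $\ft\in\bb$, it is the set of points of finite type, that is, the points that are closed in some open subset \cite[Tag 02J1]{Stacks}. In both cases, $\Pt$ is a functor on $\Schb{S}$, and $\Pt(X)$ meets every nonempty locally closed subset of $X$. Hence $|X|$ and $\Pt(X)$ have the same lattice of open sets.

We first recover $\Pt(X)$ as a set, following \cite[Section 1]{Yuj22a}.

\begin{lem}\label{lem:points}
The functor $F$ preserves one-point objects and induces natural bijections $h:\Pt(X)\to\Pt(X')$. For $a,b:X\to Y$ and $x\in\Pt(X)$, we have $x\in E(a,b)$ if and only if $h(x)\in E(a',b')$.
\end{lem}

\begin{proof}
A non-initial object $X$ has one point if and only if any two morphisms from non-initial objects to $X$ can be completed to a commutative square with non-initial fourth vertex. For necessity, take a fiber product of spectra of residue fields. For sufficiency, note that if $X$ has two points, then so does $\Pt(X)$.

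Two morphisms from one-point objects to $X$ have the same image if and only if their fiber product is non-initial. The resulting equivalence classes form the set $\Pt(X)$, and this defines $h$. Finally, $x\in E(a,b)$ if and only if $a$ and $b$ agree on some one-point object with image $x$.
\end{proof}

The idea of detecting closed sets by adjoining a point after a base change, used in the first half of the next proof, comes from \cite[Lemma 3.7]{vDdB19}, where it is credited to de Jong.

\begin{prop}\label{prop:top}
The bijections $h$ extend uniquely to natural homeomorphisms $h:|X|\to|X'|$.
\end{prop}

\begin{proof}
Schemes are sober. By symmetry, it therefore suffices to show that $h$ takes closed subsets of $\Pt(X)$ to closed subsets of $\Pt(X')$.

Suppose first that $\ft\notin\bb$. Every closed set is of the form $|E(s_1,s_2)|$ for some $D_I$. By Lemma \ref{lem:points}, $h$ takes closed sets to locally closed sets. Let $Z\subset X$ be closed, and suppose that there is a point $x\notin Z$ such that $h(x)$ lies in the closure of $h(Z)$. Let $(Y',p',e')$ be $\A^1_{X'}$ with its zero section. The point $e(x)\in Y$ is rational over $k(x)$, so it is closed in the fiber $p^{-1}(x)$. Thus the closed set
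\[L=p^{-1}(Z)\cup\overline{\{e(x)\}}\subset Y\]
meets this fiber only in $e(x)$. The set $h(L)$ contains $p'^{-1}(h(Z))$. As $p'$ is open, the closure of $h(L)$ contains the whole fiber of $p'$ over $h(x)$. Since $h(L)$ is open in its closure, it meets that fiber in an open set. But this intersection is the origin of an affine line over a field, a contradiction.

Now suppose that $\ft\in\bb$. For a pointed object $(Y,p,e)$ over $X$, put
\[N(Y)=\{x\in\Pt(X)\mid e(x)\text{ is not isolated in }p^{-1}(x)\}.\]
This set is closed in $\Pt(X)$, because the quasi-finite locus of $p$ is open \cite[Tag 01TI]{Stacks}. Every closed subset arises in this way: for a radical ideal $I$, take $Y=V(tI)\subset\A^1_X$, which is reduced if $X$ is.

Let $P\to X$ be any one-point object with image $x$. Then $x\notin N(Y)$ if and only if the section $P\to Y\times_XP$ factors through a one-point summand of a coproduct decomposition. Indeed, rational points are closed, and the local dimension of a scheme of finite type over a field is invariant under field extension. This condition is preserved by $F$, so $h(N(Y))=N(Y')$.
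\end{proof}

We write $x'=h(x)$ for a point $x$, and $U'=h(U)$ for an open subset $U$. The next corollary shows that this agrees with our notation for objects.

\begin{cor}\label{cor:open}
The functor $F$ preserves open immersions, as well as sections that are closed immersions. The scheme $S$ is quasi-separated if and only if $T$ is.
\end{cor}

\begin{proof}
Let $U\subset X$ be an open subobject. Then $F(U)$ maps onto $h(U)$, so the open subscheme $h(U)$ is quasi-compact over $T$ whenever $F(U)$ is. Hence $h(U)$ is an object. Both $F(U)$ and $h(U)$ represent the functor of morphisms to $X'$ with image in $h(U)$, so they are isomorphic over $X'$.

A section is an immersion, and so it is a closed immersion exactly when its image is closed. For the last assertion, apply Proposition \ref{prop:top} to the terminal object; quasi-separatedness of a scheme is a topological property.
\end{proof}

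\begin{cor}\label{cor:same}
We have $\bb=\wb$.
\end{cor}

\begin{proof}
We may assume that neither set contains $\ft$. Let $k$ be a residue field of $S$. We have $\red\in\bb$ if and only if every morphism of one-point objects that has a section is an isomorphism, as the example $\Spec k[\varepsilon]/(\varepsilon^2)\to\Spec k$ shows. For the other properties, we use test objects as in \cite[Section 4]{Yuj22a}.

If $\qcpt\notin\bb$, then an infinite disjoint union of copies of $\Spec k$ is an object. Its image under $F$ is not quasi-compact and lies over one point of $T$. Thus $\qcpt\notin\wb$.

If $\sep\notin\bb$, then the line over $k$ with doubled origin is an object. It receives two morphisms with non-closed equalizer, and so does its image. Thus $\sep\notin\wb$.

If $\qsep,\sep\notin\bb$, then $\Spec k[t_1,t_2,\dots]$ with doubled origin is an object. Its image is not quasi-separated and lies over one point of $T$. Thus $\qsep,\sep\notin\wb$.

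The converse implications follow by symmetry.
\end{proof}

Henceforth $\bb=\wb$. By Corollary \ref{cor:open}, $(S,\bb)$ is admissible if and only if $(T,\bb)$ is.

\section{Square-Zero Extensions}\label{sec:sq}

In this section, we assume that $\red\notin\bb$ and recover global functions. The description of modules by square-zero extensions goes back to Beck, and was applied to this problem by van Dobben de Bruyn and Pohl; see \cite{vDdB19}. We single out the structure sheaf as the unit for the tensor product, which requires no localization.

Let $\Mod(X)$ be the category of quasi-coherent $\OO_X$-modules, required to be of finite type if $\ft\in\bb$. For $\FF\in\Mod(X)$, put $X[\FF]=\Spec_X(\OO_X\oplus\FF)$, where $\FF^2=0$. This defines a fully faithful contravariant functor to the pointed objects over $X$.

\begin{lem}\label{lem:sq}
A pointed object $(Y,p,e)$ over $X$ is isomorphic to some $X[\FF]$ if and only if $e$ is surjective and the diagonal of $Y$ factors through the natural morphism $Y\amalg_XY\to Y\times_XY$ given by the two axes.
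\end{lem}

\begin{proof}
We may assume that $e$ is surjective. Then $p$ is a homeomorphism, hence affine \cite[Tag 04DE]{Stacks}. Write $p_*\OO_Y=\OO_X\oplus I$, with $I$ the ideal of $e$. The push-out $Y\amalg_XY$ is the closed subscheme of $Y\times_XY$ defined by $I\otimes I$; in particular, it is an object. The diagonal factors through it if and only if $I^2=0$. In that case, $p$ is of finite type if and only if the module $I$ is.
\end{proof}

\begin{prop}\label{prop:global-nonred}
If $\red\notin\bb$, then $F$ induces ring isomorphisms $\phi:\OO(X)\to\OO(X')$ that are natural in $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sq}, $F$ induces an equivalence $\Psi_X:\Mod(X)\to\Mod(X')$ with $F(X[\FF])\cong X'[\Psi_X\FF]$. Like any equivalence of additive categories, it is additive.

Linear maps $\HH\to\FF\otimes\GG$ correspond to the $X$-morphisms
\[X[\FF]\times_XX[\GG]\to X[\HH]\]
whose restrictions to both axes factor through the distinguished section. By Yoneda's lemma, $\Psi_X(\FF\otimes\GG)\cong\Psi_X\FF\otimes\Psi_X\GG$. Taking $\FF=\OO_X$ and choosing $\GG$ with $\Psi_X\GG\cong\OO_{X'}$, we obtain $\Psi_X\OO_X\cong\OO_{X'}$. Define $\phi$ to be the composite
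\[\OO(X)=\End(\OO_X)\iso\End(\Psi_X\OO_X)=\OO(X').\]
For $f:W\to X$, we have $W[\OO_W]=W\times_XX[\OO_X]$, and the endomorphism defined by $f^*a$ is the base change of the one defined by $a$. Since $F$ preserves this fiber product, $\phi(f^*a)=f'^*\phi(a)$.
\end{proof}

\section{Doubles and Ideals}\label{sec:double}

In this section, we assume that $\red\in\bb$ and show that $F$ acts on ideals, including those that are not radical.

\begin{lem}\label{lem:double}
Let $D\to X$ be a morphism in $\Schb{S}$ with sections $s_1,s_2$. Then $(D,s_1,s_2)$ is isomorphic over $X$ to $(D_I,s_1,s_2)$ for some $I\in\Id(X)$ if and only if the images of the two sections are closed and cover $D$. The ideal $I$ is unique.
\end{lem}

\begin{proof}
Necessity and uniqueness are clear. Conversely, the sections are closed immersions, say with ideals $I_1,I_2$. As $D$ is reduced, $I_1\cap I_2=0$. Therefore
\[\OO_D=\OO_D/I_1\times_{\OO_D/(I_1+I_2)}\OO_D/I_2,\]
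which identifies $D$ with $D_I$ for $I=s_1^{-1}I_2$. If $D\to X$ is of finite type, then the ideal $I_2$ of a section is of finite type, and so is $I$.
\end{proof}

By Lemma \ref{lem:double} and Proposition \ref{prop:top}, there is a bijection
\[\Id(X)\to\Id(X'),\qquad I\mapsto I',\]
characterized by an isomorphism $F(D_I)\cong D_{I'}$ over $X'$ that respects the sections. A quasi-inverse of $F$ induces the inverse bijection.

\begin{prop}\label{prop:ideals}
These bijections have the following properties.
\begin{enumerate}
\item They are order isomorphisms. In particular, they preserve finite sums, and arbitrary sums if $\ft\notin\bb$.
\item $(f^{-1}J)'=f'^{-1}J'$ for $f:W\to X$ and $J\in\Id(X)$.
\item $|V(I')|=h(|V(I)|)$.
\item If $(Y,p,e)$ is a pointed object and $e$ is a closed immersion with ideal $I$, then $I'$ is the ideal of $e'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a,b:W\to Y$ be morphisms and $K\in\Id(W)$. By the universal property of the push-out, $V(K)\subset E(a,b)$ as subschemes if and only if some morphism $D_K\to Y$ restricts to $a$ and $b$ on the two sections. Hence
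\begin{equation}\label{eq:equalizer}
V(K)\subset E(a,b)\iff V(K')\subset E(a',b').
\end{equation}
For $s_1f,s_2f:W\to D_J$, this says that $f^{-1}J\subset K$ if and only if $f'^{-1}J'\subset K'$. Taking $f=\id$ gives (1), and then (2) follows. Assertion (3) follows from Lemma \ref{lem:points}. For (4), apply \eqref{eq:equalizer} to $\id,ep:Y\to Y$, whose equalizer is $e$.
\end{proof}

\begin{lem}\label{lem:product}
For $a\in\OO(X)$ and $J\in\Id(X)$, we have $(aJ)'=(a)'\cdot J'$.
\end{lem}

\begin{proof}
Let $(Y,p,e)$ be a pointed object over $X$ whose section is a closed immersion with ideal $I$. Then
\[I\cap p^{-1}J=I\cdot p^{-1}J.\]
Away from the section this is trivial. At $e(x)$ it follows from the decomposition $\OO_{Y,e(x)}=\OO_{X,x}\oplus I_{e(x)}$. Thus $I\cdot p^{-1}J$ is the infimum of $I$ and $p^{-1}J$ in $\Id(Y)$. The same holds on $Y'$, so Proposition \ref{prop:ideals} gives $(I\cdot p^{-1}J)'=I'\cdot p'^{-1}J'$. Now take $Y=\A^1_X$ and $I=(t)$, and pull back along the section $t=a$.
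\end{proof}

\section{The Affine Line}\label{sec:line}

In this section, we assume that $\red\in\bb$ and that $(S,\bb)$ is admissible, so that (a) or (b) holds. We recover global functions.

For an object $X$, let $(A,p,e)$ be $\A^1_X$ with its zero section. By Proposition \ref{prop:ideals}, $\mft=(t)'$ is the ideal of $e'$ in $A'$. We regard
\[\NN_X=\mft/\mft^2\]
as a quasi-coherent module on $X'$. Our first aim is to prove that it is invertible.

\begin{lem}\label{lem:principal}
The ideal $\mft$ is locally principal.
\end{lem}

\begin{proof}
Let $x\in X$ and $z=e(x)$. It suffices to find a generator near $z'$.

\emph{Step 1.} Suppose that all affine open subschemes of $A'$ are objects. This covers case (a). Let $V'$ be an affine neighborhood of $z'$, and let $(g_\alpha)$ be a family of generators of $\mft|_{V'}$, finite if $\ft\in\bb$. Define $K_\alpha\in\Id(V)$ by $K_\alpha'=(g_\alpha)$. Then $\sum K_\alpha=(t)$ on $V$. By Nakayama's lemma, some $K_\alpha$ equals $(t)$ at $z$, hence on an open subobject containing $z$. By Proposition \ref{prop:ideals} (2), $g_\alpha$ generates $\mft$ near $z'$.

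\emph{Step 2.} Suppose that (b) holds. Let $i:B=\A^1_{k(x)}\to A$ be the fiber over $x$, with origin $b$. The space $|B'|$ is Noetherian, so all open subschemes of $B'$ are objects. By Step 1 for $\Spec k(x)$, the ideal $i'^{-1}\mft$ is principal near $b'$. By Nakayama's lemma, we can find an open neighborhood $V'$ of $z'$, a section $g\in\mft(V')$, and an open neighborhood $B_0'\subset i'^{-1}(V')$ of $b'$ on which $i'^*g$ generates $i'^{-1}\mft$.

The scheme $V'$ need not be an object, so we use instead the reduced closure $Z'\subset\A^1_{A'}$ of the graph of $g$. This is an object. The projection $q':Z'\to A'$ is an isomorphism over $V'$, and $g$ extends to a global function $\tilde g$ on $Z'$. Let $j':B_0'\to Z'$ be the lift of $i'$, and define $K\in\Id(Z)$ by
\[K'=(\tilde g)\cap q'^{-1}\mft.\]
Then $K\subset(q^*t)$. Hence $K=(q^*t)\,C$, where $C$ is the kernel of the map $\OO_Z\to\OO_Z/K$ given by multiplication by $q^*t$.

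Over $V'$ we have $K'=(g)$. So $j'^{-1}K'=i'^{-1}\mft$ on $B_0'$, and therefore $t\cdot j^{-1}C=(t)$ on $B_0$. As $t$ is a nonzerodivisor on $B_0$, the ideal $j^{-1}C$ is the unit ideal. The same is then true of $j'^{-1}C'$. Thus $C'$ is the unit ideal near $j'(b')$, which is the point of $Z'$ over $z'$. Since $K'=q'^{-1}\mft\cdot C'$ by Lemma \ref{lem:product}, we conclude that $\mft=(g)$ near $z'$.
\end{proof}

\begin{lem}\label{lem:invertible}
The module $\NN_X$ is invertible.
\end{lem}

\begin{proof}
By Lemma \ref{lem:principal}, it is locally generated by one element. Its annihilator is thus quasi-coherent, and we must show that it vanishes. If not, it contains a nonzero ideal $J'\in\Id(X')$. (When $\ft\in\bb$, we are in case (a), and we first replace $X'$ by an affine open subobject.) Then $\mft\cdot p'^{-1}J'\subset\mft^2$. By Lemma \ref{lem:product}, the two sides correspond to $t\cdot p^{-1}J$ and $(t^2)$. So $t\cdot p^{-1}J\subset(t^2)$ on $\A^1_X$, which forces $J=0$, a contradiction.
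\end{proof}

\begin{defi}
For $a\in\OO(X)$, let $[a]$ be the endomorphism $t\mapsto at$ of the pointed object $A$. We denote by
\[\phi(a)\in\End(\NN_X)=\OO(X')\]
the endomorphism of $\NN_X$ induced by $[a]'$.
\end{defi}

\begin{prop}\label{prop:global-red}
The maps $\phi:\OO(X)\to\OO(X')$ are ring isomorphisms, natural in $X$. Moreover, $(\phi(a))=(a)'$ for all $a\in\OO(X)$.
\end{prop}

\begin{proof}
Since $[1]=\id$ and $[ab]=[a][b]$, the map $\phi$ is unital and multiplicative. For additivity, let $q_1,q_2:\A^2_X\to A$ be the projections, and let $\NN$ be the conormal sheaf of the zero section of $F(\A^2_X)$. By Proposition \ref{prop:ideals}, the ideal of this section is $q_1'^{-1}\mft+q_2'^{-1}\mft$. So the projections induce a surjection $\NN_X\oplus\NN_X\to\NN$. The two axes induce a left inverse, and hence it is an isomorphism. Addition $\A^2_X\to A$ is the identity on each axis, so it induces the diagonal map $\NN_X\to\NN_X\oplus\NN_X$. As $[a+b]$ is the composite of $([a],[b])$ with addition, $\phi(a+b)=\phi(a)+\phi(b)$.

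For $f:W\to X$, Proposition \ref{prop:ideals} (2) shows that $\A^1_W\to\A^1_X$ induces a surjection $f'^*\NN_X\to\NN_W$. It intertwines the actions of $[a]$ and $[f^*a]$, which proves naturality.

Next, $[a]^{-1}(t)=(at)$. By Lemma \ref{lem:product}, it follows that $[a]'^{-1}\mft=\mft\cdot p'^{-1}(a)'$. Taking images in $\mft/\mft^2$ gives $\phi(a)\NN_X=(a)'\NN_X$, so $(\phi(a))=(a)'$.

It remains to prove bijectivity. Compose $\phi$ with the analogous map for a quasi-inverse of $F$. This gives a natural ring endomorphism $\theta$ of the functor $\OO$ on $\Schb{S}$ such that $(\theta(a))=(a)$ for all $a$. Put $Q=\theta(t)\in\OO(\A^1_X)$. By naturality, $\theta(a)=Q(a)$ for every function $a$ on an object over $X$. In particular,
\[Q(t_1t_2)=Q(t_1)Q(t_2)\quad\text{on }\A^2_X.\]
Over an affine open subset of $X$, write $Q=\sum c_nt^n$. The coefficients of $t_1t_2^n$ give $c_1^2=c_1$ and $c_1c_n=0$ for $n\neq1$. Since $(Q)=(t)$, the coefficient $c_1$ is a unit. Hence $Q=t$ and $\theta=\id$. By symmetry, the composite in the other order is also the identity.
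\end{proof}

\section{The Structure Sheaf}\label{sec:sheaf}

In this section, we extend $\phi$ to local functions and deduce the main results. Except in Corollary \ref{cor:red}, we assume that $(S,\bb)$ is admissible.

Propositions \ref{prop:global-nonred} and \ref{prop:global-red} provide natural isomorphisms $\phi:\OO(X)\to\OO(X')$ in all cases. Since $\A^1_X$ represents $\OO$ on objects over $X$, the function $\phi(t)$ defines a natural isomorphism
\[F(\A^1_X)\iso\A^1_{X'},\]
which we treat as an identification.

We begin with case (b). There, $\Spec k(x)\to X$ is terminal among the one-point objects with image $x$. So $F$ takes it to $\Spec k(x')\to X'$, and $\phi$ gives isomorphisms $\phi_x:k(x)\to k(x')$ compatible with all morphisms.

\begin{lem}\label{lem:b}
Assume {\rm(b)}. Let $U$ be any open subset of an object $X$, and $g\in\OO_X(U)$. Then there is a unique $g'\in\OO_{X'}(U')$ such that $g'(x')=\phi_x(g(x))$ for all $x\in U$.
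\end{lem}

\begin{proof}
Uniqueness holds because $X'$ is reduced. Let $Z\subset\A^1_X$ be the reduced closure of the graph of $g$, and $I$ its ideal. Over $U$, we have $I=(t-g)$. Let $\Gamma$ be the part of $V(I')\subset\A^1_{X'}$ lying over $U'$. For $x\in U$, pull $I$ back to $\A^1_{k(x)}$. By Propositions \ref{prop:ideals} (2) and \ref{prop:global-red}, the scheme-theoretic fiber of $\Gamma$ over $x'$ is defined by $t-\phi_x(g(x))$.

Let $j_0,j_\infty:\mathbb{G}_{m,X}\to\A^1_X$ be given by $t$ and $t^{-1}$. The functor $F$ takes them to the corresponding morphisms for $X'$. Over $U$, the closure of $j_\infty(j_0^{-1}(Z))$ lies in $V(tg-1)$ and so misses the zero section. By Proposition \ref{prop:top}, the same holds over $U'$ with $|V(I')|=h(Z)$ in place of $Z$. This means that $\Gamma$ is closed in $\PP^1_{U'}$.

Thus $\Gamma\to U'$ is proper and affine, hence finite. By Nakayama's lemma and the description of its fibers, it is a surjective closed immersion. As $U'$ is reduced, it is an isomorphism. So $\Gamma$ is the graph of the required function.
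\end{proof}

In case (c), we use instead the fact that gluing two objects along an arbitrary open subscheme gives an object. A \emph{presentation} of $g\in\OO_X(U)$ consists of a morphism $s:X\to G$ in $\Schb{S}$, an open subobject $G_0\subset G$ containing $s(U)$, and a function $a\in\OO(G_0)$ with $g=(s|_U)^*a$.

\begin{lem}\label{lem:c}
Assume {\rm(c)}. Let $U$ be any open subset of an object $X$. Then every $g\in\OO_X(U)$ has a presentation, and
\[(s|_U)^*a\mapsto(s'|_{U'})^*\phi(a)\]
is a well-defined ring isomorphism $\OO_X(U)\to\OO_{X'}(U')$.
\end{lem}

\begin{proof}
Glue two copies of $\A^1_X$ over $U$ in such a way that their coordinates satisfy $t_1=t_2+g$. Let $G$ be the result, $G_0$ the first copy, and $s$ the zero section of the second copy. With $a=t_1$, this presents $g$.

We claim that, for any presentation,
\begin{equation}\label{eq:vanish}
(s|_U)^*a=0\iff(s'|_{U'})^*\phi(a)=0.
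\end{equation}
Glue two copies of $\A^1_G$ over $G_0$ by the translation by $a$. Call the result $H$, and let $e_1,e_2:G\to H$ be the zero sections. Then $E(e_1,e_2)=V(a)\subset G_0$. Since $H$ is the push-out of a diagram of objects, $H'$ is obtained in the same way from $\phi(a)$. The left side of \eqref{eq:vanish} holds if and only if $e_1s$ and $e_2s$ agree on $U$, that is, if and only if they extend to a morphism $X\amalg_UX\to H$. Now $X\amalg_UX\to X$ is characterized by having two sections that are open immersions, cover it, and meet exactly over $U$. By Corollary \ref{cor:open}, $F$ takes it to $X'\amalg_{U'}X'$. This proves \eqref{eq:vanish}.

By passing to products over $S$, any two presentations can be replaced by presentations with the same $s$ and $G_0$, without changing the functions obtained on $U$ or on $U'$. So \eqref{eq:vanish} shows that the map in the statement is a well-defined injective ring homomorphism. It is surjective because functions on $U'$ also have presentations.
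\end{proof}

\begin{thm}\label{thm:scheme}
If $(S,\bb)$ is admissible, there is a unique family of isomorphisms of schemes $X\iso F(X)$ that is natural in $X$.
\end{thm}

\begin{proof}
For existence, we need isomorphisms of sheaves of rings $\OO_X\to h^{-1}\OO_{X'}$, natural in $X$. In case (a), the open subobjects form a basis of $X$, and $\phi$ defines such an isomorphism on this basis. In case (b), use Lemma \ref{lem:b} for $F$ and for a quasi-inverse. Compatibility with the ring operations, restrictions and pull-backs may be checked on values, since all objects are reduced. In case (c), use Lemma \ref{lem:c}, noting that presentations can be restricted and pulled back.

For uniqueness, we show that an automorphism $\alpha$ of the forgetful functor from $\Schb{S}$ to schemes is trivial, adapting the argument of \cite[Section 6]{Yuj22a}. Naturality for $\Spec k(x)\to X$ shows that $\alpha_X$ fixes $\Pt(X)$, and hence $|X|$. Naturality for the projection $\PP^1_X\to X$ and the sections $0,1,\infty$ shows that $\alpha_{\PP^1_X}\circ(\alpha_X\times\id_{\PP^1})^{-1}$ is an $X$-automorphism fixing these sections. It is therefore the identity, and $\alpha_{\A^1_X}$ fixes $t$. By naturality for sections of $\A^1_X$, it follows that $\alpha_X$ fixes $\OO(X)$, for every object $X$.

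In cases (a) and (c), every local function is locally pulled back from a global function on an open subobject of some object, so it is fixed. In case (b), $\alpha_X$ acts trivially on all residue fields, and $X$ is reduced. In each case $\alpha_X=\id$.
\end{proof}

\begin{cor}\label{cor:red}
Suppose that $\ft\notin\bb$, and let $S$ be arbitrary. Then $F$ preserves reduced objects, and $S_\red\cong T_\red$.
\end{cor}

\begin{proof}
We use Moret-Bailly's criterion, quoted in \cite[Section 3]{vDdB19}: $X$ is reduced if and only if any two morphisms $a,b:X\to Y$ with $|E(a,b)|=|X|$ are equal. Necessity is clear, and sufficiency follows by taking $Y=D_I$ with $I$ the nilradical. By Lemma \ref{lem:points}, $F$ thus restricts to an equivalence between the categories defined by $\bb\cup\{\red\}$. These fall under case (b), and we apply Theorem \ref{thm:scheme} to the terminal object.
\end{proof}

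We can now determine all equivalences.

\begin{thm}\label{thm:main}
Let $(S,\bb)$ be admissible, and let $T$ be any scheme. Then
\[\Isom(S_\bb,T_\bb)\to\ISOM(\Schb{T},\Schb{S}),\qquad f\mapsto f^*\]
is an equivalence of categories.
\end{thm}

\begin{proof}
We may assume that the target is nonempty, so that $(T,\bb)$ is admissible too. We identify $f^*$ with the functor that leaves schemes and morphisms unchanged and composes structure morphisms with $f^{-1}$.

Let $G:\Schb{T}\to\Schb{S}$ be an equivalence, and let $\eta_Y:Y\iso G(Y)$ be given by Theorem \ref{thm:scheme}. As $G(T_\bb)$ is terminal, $\eta_{T_\bb}$ defines an isomorphism $T_\bb\to S_\bb$. Let $f$ be its inverse. Naturality for $Y\to T_\bb$ says that $\eta_Y$ is an $S$-morphism $f^*Y\to G(Y)$. Hence $G\cong f^*$.

An isomorphism $\beta:f_1^*\to f_2^*$ is in particular an automorphism of the forgetful functor on $\Schb{T}$. By the uniqueness in Theorem \ref{thm:scheme}, all its components are identities. Since $\beta_{T_\bb}$ is a morphism over $S_\bb$, we get $f_1=f_2$. Thus the functor is fully faithful.
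\end{proof}

\section{A Counterexample for Schemes of Finite Type}\label{sec:example}

In this section, $\bb$ is $\{\ft,\qsep\}$ or $\{\ft,\sep\}$. We glue three affine schemes along an open subset that is not quasi-compact, and show that $\Schb{S}$ does not detect a small change in the gluing.

Let $\pi,y$ be indeterminates, and put
\[R_0=\mathbb{Q}(y)[\pi]_{(\pi)},\qquad R=R_0[x_1,x_2,\dots]/(x_i^2-1-i\pi\mid i\geq1).\]
The elements $1+i\pi$ are independent modulo squares in $\mathbb{Q}(y,\pi)$. So $R$ is an increasing union of Dedekind domains that are finite \'etale over $R_0$. Hence $R$ is a Pr\"ufer domain, with fraction field $K=R[1/\pi]$. The derivation $\partial=\partial/\partial y$ of $R_0$ extends to $R$ by $\partial x_i=0$.

The maximal ideals of $R$ correspond to the choices of signs $x_i\equiv\pm1$ modulo $\pi$. Let $P_\infty$ be the one with all signs $+1$, and $P_i$ the one with sign $-1$ at the index $i$ only. Every neighborhood of $P_\infty$ contains almost all $P_i$. Put
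\[M_i=K/R_{P_i},\qquad M=\bigoplus_{i\geq1}M_i,\qquad V=\Spec(R\oplus M),\qquad W=V\setminus\{P_\infty\},\]
where $M^2=0$. The module $M_i$ is $\pi$-divisible and supported at $P_i$. The open sets $\{x_i\neq1\}$ cover $W$, and the $i$-th of them contains $P_j$ only for $j=i$. Thus $W$ is not quasi-compact, and every $d\in\prod M_i$ is a function on $W$. It defines an automorphism
\[\tau_d:\OO_W\to\OO_W,\qquad r+m\mapsto r+m+\partial(r)d.\]
If $d\in M$, the same formula defines an automorphism of $R\oplus M$.

\begin{defi}
Put $c=(\pi^{-2i})_i\in\prod M_i$. For $d\in\prod M_i$, let $S_d$ be the scheme obtained by gluing three copies $V_0,V_1,V_2$ of $V$ along $W$, where the restrictions of their structure sheaves are identified with $\OO_W$ by $\tau_0,\tau_c,\tau_d$, respectively.
\end{defi}

Let $X\in\Schb{S_d}$. Write $X_a$ and $X_W$ for the preimages of $V_a$ and $W$. Each $X_a$ is quasi-compact and quasi-separated, and is an $R$-scheme via $R\subset\OO(V_a)$. As $\partial\pi=0$, the function $\pi$ is defined on all of $X$. Consider the ideals
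\[\TT_n=\ker(\pi^n:\OO_X\to\OO_X),\qquad\TT=\bigcup_n\TT_n,\qquad\MM_i=M_i\OO_X.\]
The $\MM_i$ have disjoint supports and are contained in $\TT$. Divisibility gives $\MM_i\TT=0$.

\begin{lem}\label{lem:retraction}
For all sufficiently large $n$, the following hold.
\begin{enumerate}
\item Multiplication by $\pi^n$ induces an isomorphism $\TT/\TT_n\to\bigoplus_i\MM_i$, and $\TT^2\subset\TT_n$.
\item On each $X_a$, the surjection $\OO_X/\TT_n\to\OO_X/\TT$ has a section $\rho_a$ that is a homomorphism of sheaves of $R$-algebras.
\end{enumerate}
Two choices of $\rho_a$ agree after increasing $n$. Given a morphism in $\Schb{S_d}$, the sections chosen on its source and target are compatible with it after increasing $n$.
\end{lem}

\begin{proof}
Let $X_a^\flat$ and $X_a^{(n)}$ be the closed subschemes of $X_a$ defined by $\TT$ and $\TT_n$. The $R$-scheme $X_a^\flat$ is of finite type and torsion-free, hence flat. A flat algebra of finite type over an integral domain is finitely presented \cite[Premi\`ere partie, Corollaire 3.4.7]{RG71}. So $X_a^\flat$ is of finite presentation over $R$.

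It follows that its ideal $\TT/M\OO_X$ in the finite type $R$-scheme $V(M\OO_{X_a})$ is of finite type, and hence is killed by $\pi^n$ for large $n$. Then
\[\pi^n\TT\subset M\OO_X=\pi^nM\OO_X\subset\pi^n\TT.\]
Together with $\MM_i\TT=0$, this gives (1).

We have $X_a^\flat=\varprojlim X_a^{(n)}$, a limit of quasi-compact quasi-separated schemes with affine transition maps. For every $R$-scheme $Y$ of finite presentation, \cite[Tag 01ZC]{Stacks} therefore gives
\[\varinjlim_n\Hom_R(X_a^{(n)},Y)=\Hom_R(X_a^\flat,Y).\]
Surjectivity, applied to the identity of $X_a^\flat$, gives (2). Injectivity gives the last two assertions.
\end{proof}

\begin{prop}\label{prop:twist}
For $u=(u_i)\in\prod_i(1+\pi^iR_{P_i})$ and $d\in\prod M_i$, the categories $\Schb{S_d}$ and $\Schb{S_{ud}}$ are equivalent.
\end{prop}

\begin{proof}
Let $X\in\Schb{S_d}$, and choose $n$ and the $\rho_a$ as in Lemma \ref{lem:retraction}. On $X_W$, the difference $\delta=\rho_2-\rho_0$ is a derivation $\OO_X/\TT\to\TT/\TT_n$. It sends $r\in R$ to $\partial(r)d$. For $i\geq n$, let $(\pi^n\delta)_i$ be the component of $\pi^n\delta$ in $\MM_i$, and put
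\[\Delta_i=\frac{u_i-1}{\pi^n}\,(\pi^n\delta)_i:\OO_X\to\MM_i.\]
The first factor lies in $R_{P_i}$, which acts on $\MM_i$. The derivation $\Delta_i$ is defined on all of $X$ by extension by zero, since $\MM_i$ is supported over the closed point $P_i\in W$. It vanishes on $\TT$, and
\begin{equation}\label{eq:Delta}
\Delta_i(r)=\partial(r)(u_i-1)d_i\qquad(r\in R).
\end{equation}
It does not change when $n$ is increased, as long as $n\leq i$. By Lemma \ref{lem:retraction}, two sets of choices give the same $\Delta_i$ for large $i$, and any given morphism commutes with the $\Delta_i$ for large $i$.

Composites of the $\Delta_i$ and products of their values are zero. Hence $\sigma=1+\sum_{i\geq n}\Delta_i$ is a ring automorphism of $\OO_{X_W}$, the sum being locally finite. Define $\Phi_uX$ by gluing $X_0\cup X_1$ and $X_2$ along $X_W$ again, now identifying $\OO_{X_2}|_{X_W}$ with $\OO_{X_W}$ by $\sigma$. Keep the structure morphisms of $X_0$ and $X_1$. Precompose the structure homomorphism $R\oplus M\to\OO(X_2)$ with $\tau_e$, where
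\[e=\sum_{i<n}(u_i-1)d_i\in M.\]
By \eqref{eq:Delta}, an element $r+m\in\OO(V_2)$ now restricts to $r+m+\partial(r)ud$ on $X_W$. So $\Phi_uX$ is a scheme over $S_{ud}$. It belongs to $\Schb{S_{ud}}$, because the properties in $\bb$ are local on the base.

If $n$ is replaced by $n+1$, the result changes by a canonical isomorphism over $S_{ud}$, given by the identity on $X_0\cup X_1$ and by $1+\Delta_n$ on $\OO_{X_2}$. Thus the construction depends only on the $\Delta_i$ for large $i$. Since morphisms commute with these, $\Phi_u$ is a functor.

Finally, for $m\geq n$ with $\pi^me=0$, the old and new $R$-structures on $\OO_{X_2}/\TT_m$ coincide. So the same sections $\rho_a$ can be used for $\Phi_uX$ at level $m$. Their difference on $X_W$ is now $\sigma\rho_2-\rho_0=\delta+\sum_{i\geq n}\Delta_i$, which multiplies $(\pi^m\delta)_i$ by $u_i$ for $i\geq m$. As $(u_i^{-1}-1)u_i=-(u_i-1)$, the derivations attached to $\Phi_uX$ and $u^{-1}$ are $-\Delta_i$ for $i\geq m$. If both constructions are performed with the indices $i\geq m$, the two changes of gluing cancel, and so do the two changes of structure homomorphism. Hence $\Phi_{u^{-1}}\Phi_u\cong\id$. The same argument gives $\Phi_u\Phi_{u^{-1}}\cong\id$.
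\end{proof}

\begin{thm}\label{thm:example}
Let $u=(1+\pi^i)_i$. The schemes $S_c$ and $S_{uc}$ are not isomorphic, but $\Schb{S_c}$ and $\Schb{S_{uc}}$ are equivalent for $\bb=\{\ft,\qsep\}$ and for $\bb=\{\ft,\sep\}$.
\end{thm}

\begin{proof}
The equivalence is Proposition \ref{prop:twist}. In $S_c$, the open subscheme $\Omega=V_1\cup V_2$ consists of two copies of $V$ glued by the identity of $W$. It is not quasi-separated. The inclusion $R\subset R\oplus M$ gives a retraction $\Omega\to\Omega_\red$, so $\OO(\Omega)\to\OO(\Omega_\red)$ is surjective. We show that no open subscheme of $S_{uc}$ has both properties.

Let $\Omega\subset S_{uc}$ be open and not quasi-separated. It is not contained in any $V_a$, so it contains the copies of $P_\infty$ in two different charts $V_a,V_b$. Write $(d^{(0)},d^{(1)},d^{(2)})=(0,c,uc)$. Suppose that $y\in\OO(\Omega_\red)$ lifts to $\tilde y\in\OO(\Omega)$. Near $P_\infty\in V_a$, the difference $\tilde y-y$ lies in a localization of the direct sum $M$, and so vanishes at almost all $P_i$. Thus the germ of $\tilde y$ in $\OO_{W,P_i}$ is $y+d_i^{(a)}$ for almost all $i$. The same holds for $b$, whence $d_i^{(a)}=d_i^{(b)}$ for almost all $i$. This is impossible, since $c_i$, $u_ic_i$ and $(u_i-1)c_i=\pi^{-i}$ are all nonzero in $M_i$.
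\end{proof}

\end{document}
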